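\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\TP}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\e}{\epsilon}

\title{Asymptotic ordering of solutions and stability of arbitrary transition waves of Fisher-KPP equations with time and space dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study one-dimensional Fisher-KPP equations, with random or nonlocal dispersal, whose growth rate depends on time and space in an arbitrary way. We first prove that two front-like solutions which are initially ordered near $+\infty$ become ordered on the whole line, up to an error that tends to zero. We deduce that every transition wave, critical or not, is stable with an asymptotic phase. Nothing is assumed about the speed or the decay of the wave, and the medium need not have any recurrence or symmetry. Next, we show that transition waves fall into three types, and that asymptotic stability in the uniform norm fails for exactly one of them. A stationary random wave is almost surely not of this type. The proofs rest on a substitute for the Sturm zero number that is available for nonlocal dispersal: the solution kernels of the linear equations are totally positive of order two up to a constant independent of time.

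\section{Introduction}

We consider the large time behavior of fronts of
\begin{equation}\label{main}
u_t=\A u+uf(t,x,u),\qquad x\in\R .
\end{equation}
Here $\A$ is either the {\it random dispersal} operator $\A u=u_{xx}$ or the {\it nonlocal dispersal} operator
$$
\A u=Ju-u,\qquad Ju(x)=\int_\R\kappa(y-x)u(y)\,dy .
$$
The kernel $\kappa$ is a $C^1$ probability density, positive on $(-r_0,r_0)$ and zero elsewhere. It need not be even. We work throughout under the standing assumption of Shen \cite{She17}.

\medskip
\noindent{\bf (H)} {\it Uniformly for $(t,x)\in\R^2$ and $u$ in bounded subsets of $[0,\infty)$, the function $f$ is bounded, H\"older continuous in $t$ and Lipschitz continuous in $x$, and $f_u$ is bounded and uniformly continuous. Moreover, $f_u\le-\beta_0$ for some $\beta_0>0$, and
$$
\liminf_{t-s\to\infty}\frac1{t-s}\int_s^t\inf_{x\in\R}f(\tau,x,0)\,d\tau>0 .
$$}

Under (H) there is a unique entire solution $u^+$ with positive infimum \cite[Theorem 2.1]{She17}. The invasion of the state $0$ by $u^+$ is described by transition waves \cite{BeHa,She04}. Such waves have been constructed in many heterogeneous media (see \cite{LiZl,NaRo15,NaRo17,She11,Zla}, etc.), and Nadin \cite{Nad} defined critical waves, which generalize the wave of minimal speed. There are also media without transition waves \cite{NRRZ}, and media in which solutions develop interfaces of unbounded width \cite{CDS,LXZZ}.

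The stability of waves is classical in homogeneous media \cite{Bra,Uch}. For periodic media see \cite{HaRo} (random dispersal) and \cite{ShZh} (nonlocal dispersal), and for time dependent media see \cite{She11}. The first result for general time and space dependence is due to Shen \cite{She17}; see \cite{CaSh} for lattice equations. Using the part metric, she proved that a wave $U$ attracts the solutions with $u_0(x)/U(0,x)\to1$ as $x\to\infty$, provided $U$ is trapped between sub- and super-solutions of the form $d\phi\mp d_1\phi_1$, where $\phi_1/\phi$ decays exponentially ahead of the interface. This hypothesis is designed for non-critical waves, and it has to be verified from the construction of each wave. The stability of critical waves is left open in \cite{She17}, both for random dispersal in general media and for nonlocal dispersal in periodic media.

In this paper we treat all transition waves under (H) alone. The starting point is a property of the Cauchy problem, which holds whether or not waves exist.

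\medskip
\noindent$\bullet$ {\it Two front-like solutions which are initially ordered near $+\infty$ are asymptotically ordered on the whole line} (see Theorem \ref{order-thm}).
\medskip

A general medium has no translation symmetry, so a wave cannot be shifted. The part of the shifted waves is played by the solutions $U^\theta$ with initial values $\theta U(0,\cdot)$, $\theta>0$. We show that

\medskip
\noindent$\bullet$ {\it Every transition wave $U$ is stable with an asymptotic phase: if $u_0/U(0,\cdot)$ has a positive limit at $+\infty$, then $u-U^\theta\to0$ uniformly for some constant $\theta$} (see Theorem \ref{phase-thm}).

\medskip
\noindent$\bullet$ {\it Either the phase is irrelevant, or it is always the limit of $u_0/U(0,\cdot)$, or it is changed by every one-signed perturbation. For stationary random waves the last case has probability zero} (see Theorems \ref{type-thm} and \ref{stat-thm}).
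\medskip

For ignition reactions in time independent media, convergence to a time shift of the front is known \cite{MNRR}. We know of no earlier result on asymptotic phase for \eqref{main} with general time and space dependence, even for random dispersal.

Ordering properties in one dimension usually come from the zero number \cite{Ang}, as in \cite{CDO,Nad}, or from total positivity \cite{Kar}. Both fail for nonlocal dispersal. We show that the inequality defining total positivity of order two survives up to a constant which does not grow with time (Proposition \ref{tp-prop}). We then apply it to the ancestral lines of individuals at the front. Ancestral lines, and the idea of classifying fronts by the fate of a marked part of the population, come from \cite{GGHR,HaNe}. Fronts locked to a moving heterogeneity, or driven by a distant one, were found by Holzer and Scheel \cite{HoSc}. Their mechanisms lie behind our examples.

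In section 2 we give the definitions and state the main results. Section 3 contains the estimates for linear equations and a regularity result for nonlocal dispersal. We prove asymptotic ordering in section 4 and the stability theorems in section 5. Section 6 gives an explicit wave of each type.

\section{Notations, definitions, and main results}

Let $C^b_{\rm unif}(\R)$ be the space of bounded uniformly continuous functions, with the norm $\|\cdot\|_\infty$. Since (H) is invariant under translations, we take $0$ as the initial time. We write $u,v,\dots$ for the solutions of \eqref{main} with nonnegative initial values $u_0,v_0,\ldots\in C^b_{\rm unif}(\R)$. They are global and bounded. As $f$ decreases in $u$, the comparison principle gives
\begin{equation}\label{part}
u_0\le\lambda v_0,\quad\lambda\ge1\quad\Longrightarrow\quad u\le\lambda v\ \text{ for all }t\ge0 .
\end{equation}
An {\it entire solution} is a bounded continuous solution on $\R\times\R$. We often write $f(u)$ for $f(t,x,u(t,x))$. We put $\rho=r_0/4$, and for random dispersal we set $r_0=1$.

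\begin{definition}
An entire solution $U$ with $0<U<u^+$ is a {\it transition wave} if there is $X:\R\to\R$ such that, uniformly in $t$,
$$
\lim_{x\to-\infty}(U-u^+)(t,x+X(t))=0,\qquad\lim_{x\to\infty}U(t,x+X(t))=0 .
$$
\end{definition}

\begin{definition}
\begin{itemize}
\item[(1)] A nonnegative $u_0\in C^b_{\rm unif}(\R)$ is {\it front-like} if $\liminf_{x\to-\infty}u_0(x)>0$.
\item[(2)] For random dispersal, every nonnegative $u_0\in C^b_{\rm unif}(\R)$ is called {\it regular}. For nonlocal dispersal, $u_0$ is {\it regular} if it is Lipschitz continuous and, for some $C$,
$$
u_0(x)+|u_0'(x)|\le C(e^{\A}u_0)(y)\qquad\text{for a.e. $x$ and all $y$ with }|x-y|\le\rho .
$$
\item[(3)] We write $u\preceq v$ if $\limsup_{t\to\infty}\sup_{x\in\R}(u-v)(t,x)\le0$, and $u\sim v$ if $\|u(t,\cdot)-v(t,\cdot)\|_\infty\to0$ as $t\to\infty$.
\end{itemize}
\end{definition}

A front-like Lipschitz function which vanishes on a right half-line is regular. So is a function with $|u_0'|\le Cu_0$. We prove in Proposition \ref{reg-prop} that $U(0,\cdot)$ is regular for every transition wave $U$.

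The first result concerns the Cauchy problem.

\begin{theorem}\label{order-thm}
Let $u_0$ and $v_0$ be regular and front-like. Assume that for every $\theta\in(0,1)$ there is $x_\theta$ such that
\begin{equation}\label{tail}
u_0-\theta v_0\ge0\quad\text{and}\quad u_0-\theta v_0\not\equiv0\qquad\text{on }[x_\theta,\infty).
\end{equation}
Then $u\preceq v$ or $v\preceq u$.
\end{theorem}

Condition \eqref{tail} holds if $v_0>0$ and $\liminf_{x\to\infty}u_0/v_0\ge1$. It also holds if $v_0$ vanishes on a right half-line on which $u_0\not\equiv0$.

In the next two theorems, $U$ is a transition wave or, more generally, any solution whose initial value $U_0$ is positive, regular and front-like. Let $U^\theta$ be the solution with initial value $\theta U_0$. By \eqref{part}, it lies between $U$ and $\theta U$. Let $\mathcal X$ be the set of positive front-like functions $u_0$ for which
$$
\ell(u_0):=\lim_{x\to\infty}\frac{u_0(x)}{U_0(x)}
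$$
exists and belongs to $(0,\infty)$. The perturbations considered in \cite{She17} are those with $\ell(u_0)=1$.

\begin{theorem}\label{phase-thm}
\begin{itemize}
\item[(1)] For every $u_0\in\mathcal X$ there is $\theta\in(0,\infty)$ such that
$$
\lim_{t\to\infty}\|u(t,\cdot)-U^\theta(t,\cdot)\|_\infty=0 .
$$
\item[(2)] If $u_0$ is regular and front-like and $u_0/U_0\to0$ as $x\to\infty$, then either $u\sim U^\theta$ for some $\theta>0$, or $u\preceq U^\theta$ for all $\theta>0$.
\end{itemize}
\end{theorem}

We call $\theta$ in (1) a {\it phase} of $u_0$. To describe it, let $H_{s,B}(t,x)$, for a Borel set $B\subset\R$, be the solution of the linear problem
\begin{equation}\label{killed}
H_t=\A H+\big(f(t,x,U)-\beta_0U\big)H\quad(t>s),\qquad H(s,\cdot)=U(s,\cdot)\mathbf 1_B .
\end{equation}
Note that $0\le H_{s,B}\le H_{s,\R}\le U$.

\begin{definition}
$U$ is {\it locked} if $\|H_{0,\R}(t,\cdot)\|_\infty\to0$ as $t\to\infty$. It is {\it anchored} if $\|H_{0,(0,1)}(t,\cdot)\|_\infty\not\to0$. In the remaining case it is {\it pulled}.
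\end{definition}

\begin{theorem}\label{type-thm}
\begin{itemize}
\item[(1)] If $U$ is locked, then $u\sim U$ for every $u_0\in\mathcal X$.
\item[(2)] If $U$ is pulled, then the only phase of $u_0\in\mathcal X$ is $\ell=\ell(u_0)$, and
$$
\lim_{t\to\infty}\Big\|\frac{u(t,\cdot)}{U^\ell(t,\cdot)}-1\Big\|_\infty=0 .
$$
\item[(3)] If $U$ is anchored, then each $u_0\in\mathcal X$ has a unique phase $\Theta(u_0)$, and $\Theta(u_0)<\Theta(v_0)$ whenever $u_0\le v_0$ and $u_0\ne v_0$.
\end{itemize}
In particular, $u\sim U$ for all $u_0\in\mathcal X$ with $\ell(u_0)=1$ if and only if $U$ is not anchored.
\end{theorem}

The last result says that a wave which is statistically the same along its path needs no change of phase.

\begin{theorem}\label{stat-thm}
Let $\sigma$ be a measure preserving map of a probability space $\Omega$. For $\omega\in\Omega$, let $f^\omega$ satisfy {\rm(H)}, and let $U^\omega>0$ be an entire solution of the corresponding equation which is front-like at every time. Suppose that these depend measurably on $\omega$, and that
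$$
f^{\sigma\omega}(t,x,u)=f^\omega(t+T(\omega),x+Y(\omega),u),\qquad
U^{\sigma\omega}(t,x)=U^\omega(t+T(\omega),x+Y(\omega))
$$
for some measurable $T:\Omega\to(0,\infty)$ and $Y:\Omega\to\R$. Then almost surely $U^\omega$ is not anchored, and hence $u\sim U^\omega$ for every $u_0\in\mathcal X$ with $\ell(u_0)=1$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] None of the theorems distinguishes critical from non-critical waves, and none requires the interface to have bounded width.
\item[(2)] All three types occur among transition waves (section 6), so the phase in Theorem \ref{phase-thm} cannot be omitted. We do not claim that $U^\theta$ extends to an entire solution.
\item[(3)] Theorem \ref{type-thm}(2) with $\ell=1$ is asymptotic stability in the relative norm used in \cite{She17}. For locked waves we obtain convergence in the uniform norm only.
\item[(4)] If $\Omega$ is a single point, Theorem \ref{stat-thm} covers the periodic traveling waves of equations that are periodic in one variable and independent of the other, including critical waves with nonlocal dispersal. The choices $T\equiv1$ and $Y\equiv1$ cover waves with a stationary profile in media that are random in time and in space, respectively. The theorem also allows randomness in both variables, and needs no mixing assumption.
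\end{itemize}
\end{remark}

\section{Linear equations and regularity of solutions}

In this section we study
\begin{equation}\label{lin}
h_t=\A h+V(t,x)h
\end{equation}
with $V$ bounded and measurable. Let $\zeta_t$ be the Brownian motion or compound Poisson process for which $e^{t\A}h(x)=\E h(x-\zeta_t)$. Define $b$ by $\E\zeta_t=bt$, and let $p_t$ be the density of the absolutely continuous part of the law of $\zeta_t$. It is positive and continuous for $t>0$. Solutions of \eqref{lin} with bounded measurable data are given by the Feynman-Kac formula
\begin{equation}\label{fk}
h(t,x)=\E\Big[h(s,\gamma_s)\exp\int_s^tV(\tau,\gamma_\tau)\,d\tau\Big]
=D(t,s,x)h(s,x)+\int_\R g(t,x;s,y)h(s,y)\,dy ,
\end{equation}
where $\gamma_\tau=x-\zeta_{t-\tau}$. The term with $D$ comes from paths that do not move. Thus $D=0$ for random dispersal, and $D(t,s,x)=\exp\int_s^t(V(\tau,x)-1)\,d\tau$ for nonlocal dispersal. In both cases
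\begin{equation}\label{gp}
e^{-\|V\|_\infty(t-s)}p_{t-s}(x-y)\le g(t,x;s,y)\le e^{\|V\|_\infty(t-s)}p_{t-s}(x-y).
\end{equation}
In particular, nonnegative super-solutions satisfy
\begin{equation}\label{har}
h(t,x)\ge c_{T,R}\int_{|y-x|\le R}h(s,y)\,dy\qquad\text{for }1\le t-s\le T .
\end{equation}

We begin with the shape of $p_t$. The proof is the usual exponential tilting for compound Poisson laws (cf.\ \cite{EJMT}).

\begin{lemma}\label{p-lem}
There is $C$ such that for each $t\in[1,2]$ we have $C^{-1}e^{-\Phi_t}\le p_t\le Ce^{-\Phi_t}$, where $\Phi_t$ is convex, vanishes on $[-\rho,\rho]$, and satisfies $\Phi_t(x)/|x|\to\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
This is clear for random dispersal. For nonlocal dispersal let $M(\lambda)=\int e^{\lambda y}\kappa(-y)\,dy$. For large $x$, define $\lambda$ by $tM'(\lambda)=x$, and put
$$
m=tM(\lambda),\qquad k(y)=e^{\lambda y}\kappa(-y)/M(\lambda),\qquad I(x)=\lambda x-m+t .
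$$
Then $p_t(x)=e^{-I(x)}q$, where $q=e^{-m}\sum_{n\ge1}m^nk^{*n}(x)/n!$. All limits below are for $x\to\infty$ and are uniform in $t$. We have $\lambda\to\infty$, the probability density $k$ concentrates at $r_0$, and $m=e^{\lambda r_0-o(\lambda)}$. Hence $x/m\to r_0$ and $\|k\|_\infty=m^{o(1)}$. Since $k(x)=0$, Fourier inversion gives
$$
q=\frac1{2\pi}\int_\R e^{-i\xi x-m}\big(e^{m\hat k}-1-m\hat k\big)\,d\xi,\qquad\hat k(\xi)=\int e^{i\xi y}k(y)\,dy .
$$

For $|\xi|\ge1/r_0$, the set $\{|y|\le r_0:1-\cos\xi y\le a^2\}$ has measure at most $Ca$. So $1-{\rm Re}\,\hat k\ge c\|k\|_\infty^{-2}$, and the integrand is bounded by $m^2|\hat k|^2e^{-\sqrt m}$. As $\int|\hat k|^2\le2\pi\|k\|_\infty$, this range contributes $o(m^{-1/2})$.

For $|\xi|\le1/r_0$, the terms $1+m\hat k$ are negligible and $|e^{m(\hat k-1)}|\le e^{-cm\xi^2}$. If $\xi=\xi'/\sqrt m$ with $\xi'$ fixed, then $m(\hat k-1)-i\xi x\to-r_0^2\xi'^2/2$. By dominated convergence, $\sqrt m\,q$ has a positive limit.

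Thus $p_t$ is comparable to $\exp(-I(x)-\frac12\ln x)$ for large $x$. Since $I'=\lambda$ and $I''=1/(tM''(\lambda))\ge c/x$, the function $I+\frac12\ln x$ is eventually increasing and convex, and its derivative tends to $\infty$. The same argument applies at $-\infty$. Subtracting constants and joining the two pieces by zero gives $\Phi_t$.
\end{proof}

As $\Phi_t$ does not increase towards the origin, we obtain
\begin{equation}\label{mean}
p_t(x)\le\frac Ca\int_{|z-x|\le a}p_t(z)\,dz\qquad\text{for }0<a\le\rho,\ t\in[1,2].
\end{equation}

\begin{lemma}\label{tail-lem}
Let $h$ be a super-solution of \eqref{lin}, bounded on bounded time intervals. Suppose that $h(s,\cdot)$ is nonnegative and not a.e.\ zero on $[x_0,\infty)$. Then for every $t\ge s+1$ we have $h(t,x)>0$ for all large $x$.
\end{lemma}

\begin{proof}
By iteration we may assume $t-s\in[1,2]$. Choose $x_0<x_1<x_2$ with $\int_{x_1}^{x_2}h(s,y)\,dy>0$. For large $x$, \eqref{gp} and Lemma \ref{p-lem} give $h(t,x)\ge ce^{-\Phi(x-x_1)}-Ce^{-\Phi(x-x_0)}$, where $\Phi=\Phi_{t-s}$. Since $\Phi(x-x_0)-\Phi(x-x_1)\to\infty$, the lemma follows.
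\end{proof}

For $C\ge1$, let $\TP(C)$ be the class of kernels $K\ge0$ on $\R^2$ such that
$$
K(x,y')K(x',y)\le C\,K(x,y)K(x',y')\qquad\text{whenever }x\le x',\ y\le y'.
$$
The kernels in $\TP(1)$ are those that are totally positive of order two. They include $e^{-\Phi(x-y)}$ for convex $\Phi$, and they are closed under composition \cite{Kar}. The next lemma shows that composition does not increase $C$ when $C>1$ either.

\begin{lemma}\label{comp-lem}
If $K_1,K_2\in\TP(C)$ and $K(x,y)=\int_\R K_1(x,z)K_2(z,y)\,dz$ is finite, then $K\in\TP(C)$.
\end{lemma}

\begin{proof}
Fix $x\le x'$ and $y\le y'$. For $z<z'$ put
\begin{align*}
a_1&=K_1(x,z)K_1(x',z'),&b_1&=K_1(x,z')K_1(x',z),\\
a_2&=K_2(z,y)K_2(z',y'),&b_2&=K_2(z,y')K_2(z',y).
\end{align*}
Then
$$
K(x,y')K(x',y)=\iint_{z<z'}(a_1b_2+b_1a_2),\qquad K(x,y)K(x',y')=\iint_{z<z'}(a_1a_2+b_1b_2).
$$
The expression $C(a_1a_2+b_1b_2)-a_1b_2-b_1a_2$ is affine in each $b_i$. It is nonnegative at the four corners of $[0,Ca_1]\times[0,Ca_2]$, and hence on this rectangle, which contains $(b_1,b_2)$.
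\end{proof}

For nonlocal dispersal we must also control the term $D$ in \eqref{fk}. We use a trial function from the theory of principal eigenvalues of nonlocal operators (cf.\ \cite{Cov}). Given $L>0$, let $\varphi(x)=\eta/(\eta+L|x|)$ for $|x|\le\rho$, and $\varphi(x)=0$ otherwise. On $[-\rho,\rho]$ we have $J\varphi\ge c\int\varphi=2c\eta L^{-1}\ln(1+L\rho/\eta)$, which is at least $\eta$ when $\eta$ is small. So we can fix $\eta>0$ such that
\begin{equation}\label{phi}
J\varphi(x)-L|x|\varphi(x)\ge\eta\varphi(x)\qquad\text{for all }x\in\R .
\end{equation}

\begin{proposition}\label{tp-prop}
Let $V$ be bounded. For nonlocal dispersal, assume also that $V$ is Lipschitz continuous in $x$, uniformly in $t$. Then there is $C_*$ such that $g(t,\cdot\,;s,\cdot)\in\TP(C_*)$ whenever $t-s\ge1$.
\end{proposition}

\begin{proof}
Let $C_j$ be the best constant for $1\le t-s\le2^j$. By \eqref{gp} and Lemma \ref{p-lem}, $C_1<\infty$. For random dispersal, Lemma \ref{comp-lem} completes the proof.

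Consider nonlocal dispersal, and let $L$ be a Lipschitz constant of $V$. By \eqref{phi}, for any $x_0$ the function $e^{\eta(t-s)}D(t,s,x_0)\varphi(x-x_0)$ is a sub-solution of \eqref{lin}. If $|y-x_0|\le\rho$, the super-solution $g(\cdot,\cdot\,;s,y)$ exceeds a fixed multiple of it at time $s+1$. Therefore
\begin{equation}\label{gain}
g(t,x;s,y)\ge c\,e^{\eta(t-s)}D(t,s,x_0)\qquad\text{for }t-s\ge1,\quad|x-x_0|\le\rho,\quad|y-x_0|\le\rho .
\end{equation}

Now let $n=t-s\in(2^j,2^{j+1}]$ with $j\ge1$, and let $m=(s+t)/2$. Then
\begin{equation}\label{split}
g(t,x;s,y)=K(x,y)+D(t,m,x)g(m,x;s,y)+g(t,x;m,y)D(m,s,y),
\end{equation}
where $K(x,y)=\int g(t,x;m,z)g(m,z;s,y)\,dz$. By Lemma \ref{comp-lem}, $K\in\TP(C_j)$.

Divide $[s,m]$ into intervals $[s_i,s_{i+1}]$ with lengths in $[1,2]$. Sorting the paths by the last interval that contains a jump, we get
$$
g(m,x;s,y)=\sum_iD(m,s_{i+1},x)\int g(s_{i+1},x;s_i,x')\,\mu_i(dx'),
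$$
where $\mu_i(dx')=D(s_i,s,y)\delta_y(dx')+g(s_i,x';s,y)\,dx'$ does not depend on $x$. When $x$ moves by at most $\rho/n$, the factor $D(m,s_{i+1},x)$ changes at most by a factor $e^{L\rho}$. Hence \eqref{gp} and \eqref{mean} give
$$
g(m,x;s,y)\le Cn\int_{|z-x|\le\rho}g(m,z;s,y)\,dz .
$$
By \eqref{gain} with $x_0=x$, the second term in \eqref{split} is therefore at most $Cne^{-\eta n/2}K(x,y)$. The third term has the same bound: divide $[m,t]$, sort by the first interval that contains a jump, and take $x_0=y$. Thus $K\le g\le(1+Cne^{-\eta n/2})K$, and so
$$
C_{j+1}\le\big(1+C2^{j+1}e^{-\eta2^{j-1}}\big)^2C_j .
$$
The product of these factors converges.
\end{proof}

We will use the proposition in the following form.

\begin{corollary}\label{swap-cor}
Let $V$ be as in Proposition \ref{tp-prop}, and let $W$ be a bounded positive super-solution of \eqref{lin}. For nonlocal dispersal, assume that $W(t,x)\le CW(t+1,y)$ whenever $|x-y|\le\rho$. Define the sub-probability measures
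$$
P_{t,s}(x,dy)=\frac{W(s,y)}{W(t,x)}\big(D(t,s,x)\delta_x(dy)+g(t,x;s,y)\,dy\big).
$$
Then there are $C,\eta>0$ such that, for $t-s\ge2$, we have $P_{t,s}(x,\{x\})\le Ce^{-\eta(t-s)}$ and
\begin{equation}\label{swap}
\iint_{y\le y'}\psi(y,y')P_{t,s}(x,dy)P_{t,s}(\bar x,dy')\le C_*\iint\psi(y,y')P_{t,s}(\bar x,dy)P_{t,s}(x,dy')+Ce^{-\eta(t-s)}
\end{equation}
for all $\bar x\le x$ and all measurable $\psi:\R^2\to[0,1]$.
\end{corollary}

\begin{proof}
For nonlocal dispersal, \eqref{gain} yields
$$
W(t,x)\ge\int_{|z-x|\le\rho}g(t,x;s+1,z)W(s+1,z)\,dz\ge ce^{\eta(t-s)}D(t,s,x)W(s,x).
$$
This bounds the atom. The density of the remaining part belongs to $\TP(C_*)$, which gives \eqref{swap}.
\end{proof}

The potentials $V$ that we need involve solutions of \eqref{main}. Nonlocal dispersal has no smoothing effect, and uniform continuity of the wave is a hypothesis in \cite{She17}; see \cite{ShSh} for sufficient conditions. We now show that (H) is enough.

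\begin{proposition}\label{reg-prop}
Assume that the dispersal is nonlocal. Let $v$ be either an entire solution of \eqref{main} with $v>0$, or the solution with a regular initial value $v_0\not\equiv0$. Then there is $C$, independent of $t$, such that
$$
v(t,x)\le Cv(t+1,y)\quad\text{and}\quad|v(t,x)-v(t,y)|\le C|x-y|\qquad\text{for }|x-y|\le\rho .
$$
If $v$ is entire, then $v(t,\cdot)$ is regular for every $t$.
\end{proposition}

\begin{proof}
Let $D$ correspond to $V=f(v)$. Let $L$ be a Lipschitz constant of $f$ in $x$ on the range of $v$, and let $\varphi,\eta$ satisfy \eqref{phi}. Fix $x$ and put
$$
j(t)=\frac{Jv(t,x)}{v(t,x)},\qquad N(t)=\frac{v(t,x)}{\min_{|y-x|\le\rho}v(t+1,y)} .
$$
Then
\begin{equation}\label{duh}
D(t,s,x)v(s,x)=v(t,x)e^{-\int_s^tj},\qquad v(t,x)=D(t,s,x)v(s,x)+\int_s^tD(t,\tau,x)Jv(\tau,x)\,d\tau .
\end{equation}
By \eqref{har}, the last integral is at most $C_T\min_{|y-x|\le\rho}v(t+1,y)$ when $t-s\le T$. Hence
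\begin{equation}\label{N1}
N(t)\big(1-e^{-\int_s^tj}\big)\le C_T\qquad\text{for }0<t-s\le T .
\end{equation}
The rest of the proof has three steps.

\smallskip
\noindent{\bf Step 1.} We show that, if $v(s,x)>0$ and $t\ge s+1$,
\begin{equation}\label{N2}
2\int_s^tj\ge\eta(t-s)-\ln N(s)-C .
\end{equation}
Let $B$ solve $B'=(\eta-j-\eta B)B$, with $B(s+1)=\min_{|y-x|\le\rho}v(s+1,y)/v(s+1,x)$. Then $B\le1$, so $w(\tau,y):=B(\tau)v(\tau,x)\varphi(y-x)\le v(\tau,x)$. By \eqref{phi} and the monotonicity of $f$,
$$
w_\tau\le\big(\eta+f(\tau,x,v(\tau,x))-1\big)w\le\A w+\big(f(\tau,x,v(\tau,x))-L|y-x|\big)w\le\A w+f(\tau,y,w)w .
$$
So $w\le v$ for $\tau\ge s+1$. This gives $j\ge BJ\varphi(0)\ge\eta B$, and then $(\ln B)'\ge\eta-2j$. Integrating, and using $B\le1$ and $B(s+1)\ge ce^{-\int_s^{s+1}j}/N(s)$, we obtain \eqref{N2}.

\smallskip
\noindent{\bf Step 2.} We show that, with constants independent of $x$,
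\begin{equation}\label{N3}
\int_s^tj\ge\eta_1(t-s)-C\quad(\eta_1>0),\qquad N(t)\le C .
\end{equation}
Call an integer $n$ {\it good} for $x$ if $\int_{n-1}^nj\ge\eta/8$. By \eqref{N1}, $N\le C$ at good times. By \eqref{N2}, every integer at which $N\le C$ is followed by a good one within a bounded distance. For the Cauchy problem, $N(0)\le C$ by regularity, and $1$ is good if $v_0(x)=0$. So in this case the good times have uniformly bounded gaps.

Suppose that $v$ is entire. The same conclusion holds unless $x$ belongs to the set $Z$ of points whose good times are bounded below. We claim that $Z$ has measure zero. If $x\in Z$, then $\int_s^0j\le\eta|s|/8+O(1)$ as $s\to-\infty$. By \eqref{N2} and \eqref{har},
\begin{equation}\label{N4}
\int_{|z-x|\le1}v(s,z)\,dz\le C_x\,v(s,x)e^{-3\eta|s|/4}\qquad\text{for }s\le-1 .
\end{equation}
Since $v$ is bounded, it follows that $\int_{-\infty}^0v(\tau,z)\,d\tau<\infty$ for a.e.\ $z\in Z$. For such $z$,
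$$
\ln v(s,z)=-\int_s^0\Big(f(\tau,z,0)-1+\frac{Jv}{v}(\tau,z)\Big)d\tau+O(1).
$$
If $x,z$ are two such points and $|x-z|\le\eta/(8L)$, then $v(s,z)\ge c(x,z)v(s,x)e^{-\eta|s|/4}$ for all $s\le0$. If $Z$ had positive measure, integration in $z$ would contradict \eqref{N4}. This proves the claim.

The first inequality in \eqref{N3} follows, for a.e.\ $x$ and then by continuity for all $x$. The second follows from it and \eqref{N1}, except for bounded $t$ in the Cauchy problem. There we use the second formula in \eqref{duh} with $s=0$, together with $v_0(x)\le Cv(1,y)\le C'v(t+1,y)$.

\smallskip
\noindent{\bf Step 3.} We prove the Lipschitz bound. Let $a=|x-x'|\le\rho$, and put
$$
\Delta(t)=|v(t,x)-v(t,x')|,\qquad m(t)=v(t,x)+v(t,x')+\int_{|z-x|\le2r_0}v(t,z)\,dz .
$$
Since $f$ decreases in $u$ and $\kappa\in C^1$,
$$
\Delta'\le\big(f(t,x,v(t,x))-1\big)\Delta+Ca\,m .
$$
By \eqref{N3} and \eqref{har}, $m(\tau)\le Cv(\tau+1,x)$. Then \eqref{duh} and \eqref{N3} give
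$$
D(t,\tau,x)m(\tau)\le Ce^{-\eta_1(t-\tau)}v(t,x)\qquad\text{for }\tau\le t-1 .
$$
Also $m(\tau)\le Cm(t)$ for $t-1\le\tau\le t$. Consequently
$$
\Delta(t)\le D(t,s,x)\Delta(s)+Ca\,m(t).
$$
For the Cauchy problem take $s=0$. Regularity gives $\Delta(0)\le Ca\,v(1,x)$, so the first term is at most $Ca$. For an entire solution, $\Delta(s)\le m(s)$, so the first term tends to $0$ as $s\to-\infty$. In both cases $\Delta(t)\le Ca$. In the entire case, letting $a\to0$ also gives $|v_x(t,x)|\le Cv(t+1,y)$ for a.e.\ $x$ and $|x-y|\le\rho$. As $v(t+1,\cdot)\le Ce^{\A}v(t,\cdot)$, the function $v(t,\cdot)$ is regular.
\end{proof}

For random dispersal, bounded solutions are uniformly Lipschitz in $x$ for $t\ge1$ by parabolic estimates.

\section{Asymptotic ordering of front-like solutions}

In this section we prove Theorem \ref{order-thm}. We denote by $M$ an upper bound for the solutions under consideration. The first lemma says that an established population persists along lines of velocity $b$.

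\begin{lemma}\label{pers-lem}
For every $\e>0$ there is $\e_1>0$ with the following property. For each $R>0$ there is $T$ such that, if $0\le v\le M$ solves \eqref{main} and
\begin{equation}\label{pop}
\int_{x_0-1}^{x_0+1}v(t_0,y)\,dy\ge\e ,
\end{equation}
then $v(t,x)\ge\e_1$ whenever $t\ge t_0+T$ and $|x-x_0-b(t-t_0)|\le R$.
\end{lemma}

\begin{proof}
Let $a(t)=\inf_xf(t,x,0)$. By (H) and the central limit theorem, we can choose $\alpha>0$ and $S\ge1$ such that $\int_t^{t+S}a\ge2\alpha S$ for all $t$, $e^{\alpha S}\ge4$, and each of the two events $1\le\pm(\zeta_S-bS)\le S$ has probability at least $1/4$. There is $\delta_0>0$ such that, for every $\delta\le\delta_0$ and every interval $I$, the function
$$
\delta\exp\Big(\int_t^\tau(a-\alpha)\Big)e^{(\tau-t)\A}\mathbf 1_I
$$
is a sub-solution of \eqref{main} for $\tau\in[t,t+S]$. Hence, if $v(t,\cdot)\ge\delta$ on an interval with center $y$ and radius $r\ge S$, then $v(t+S,\cdot)\ge\delta$ on the interval with center $y+bS$ and radius $r+1$. By \eqref{har} we can start at $t=t_0+1$, with $y=x_0+b$, $r=S$ and $\delta=\min\{\delta_0,c\e\}$. Induction, and \eqref{har} for the intermediate times, complete the proof.
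\end{proof}

The second lemma says that such a line absorbs perturbations and screens the region ahead of it.

\begin{lemma}\label{screen-lem}
For all $\e,\delta>0$ there is $T\ge1$ with the following properties. Let $v\le M$ be a solution of \eqref{main} with front-like initial value. Let $0\le h\le M$ solve \eqref{lin} for $t\ge s\ge0$, where $V\le f(v)-\beta_0h$.
\begin{itemize}
\item[(1)] For every $R$, we have $h(t,x)\le\delta v(t,x)$ for $x\le bt+R$ and all large $t$.
\item[(2)] Suppose that \eqref{pop} holds with $t_0\ge s$. Let $\hat h$ solve \eqref{lin} for $t\ge t_0+T$, with $0\le\hat h\le h$, and suppose that $\hat h\le\delta v$ at time $t_0+T$ for $x>x_0+bT$. Then $\hat h\le\delta v$ on $\R$ for all large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that for every $\e_1>0$ there are $T_0,R_0$ such that $h(t,x)\le\delta v(t,x)$ whenever $t-T_0\ge s$ and $v\ge\e_1$ on $[t-T_0,t]\times[x-R_0,x+R_0]$. Indeed, let $Y'=-\beta_0\e_1Y^2$ with $Y(t-T_0)=M/\e_1$. The function $w=h-Yv$ satisfies
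$$
w_\tau\le\A w+\big(f(v)-\beta_0(h+Yv)\big)w+\beta_0Y^2v(\e_1-v).
$$
The last term and $w(t-T_0,\cdot)$ are bounded, and they are nonpositive on $[x-R_0,x+R_0]$. Hence $w(t,x)\le C_{T_0}\sup_{\tau\le T_0}\Pb(|\zeta_\tau|>R_0)$. Choose $T_0$ so that $Y(t)\le\delta/2$, and then $R_0$ so that this bound is at most $\delta\e_1/2$. The claim follows.

Since $v_0$ is front-like, Lemma \ref{pers-lem} gives $\e_1>0$ such that, for each $R'$, we have $v\ge\e_1$ for $x\le bt+R'$ and all large $t$. With the claim, this proves (1).

Under \eqref{pop}, Lemma \ref{pers-lem} and the claim give $T$ such that $\hat h\le h\le\delta v$ on the strip
$$
\{t\ge t_0+T,\ |x-x_0-b(t-t_0)|\le r_0\}.
$$
The function $\hat h-\delta v$ is a sub-solution of \eqref{lin}, and the paths in \eqref{fk} cannot jump over the strip. By the comparison principle, $\hat h\le\delta v$ to the right of the strip for all $t\ge t_0+T$. To the left of it we use (1).
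\end{proof}

Next we introduce ancestral lines. Let $W>0$ be a bounded solution of \eqref{lin} for $t\ge s$. Let $\Pb_{t,x}$ be the law of the path $\gamma$ in \eqref{fk}, reweighted by the density
$$
\frac{W(s,\gamma_s)}{W(t,x)}\exp\int_s^tV(\tau,\gamma_\tau)\,d\tau .
$$
Under $\Pb_{t,x}$, the path is a Markov process run backward in time, with transition probabilities given by the formula for $P_{t,s}$ in Corollary \ref{swap-cor}. We call it the {\it ancestral line} of $W$ from $(t,x)$. If $h$ solves \eqref{lin} with another potential $\tilde V$, then \eqref{fk} reads
\begin{equation}\label{anc}
\frac hW(t,x)=\E_{t,x}\Big[\frac hW(s,\gamma_s)\exp\int_s^t(\tilde V-V)(\tau,\gamma_\tau)\,d\tau\Big].
\end{equation}
The difference of two solutions $u,v$ of \eqref{main} solves \eqref{lin} with a bounded potential $V_{u,v}$, the difference quotient of $r\mapsto rf(t,x,r)$ between $u$ and $v$. By (H),
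\begin{equation}\label{Vuv}
V_{u,v}\le f(v)-\beta_0u\qquad\text{and}\qquad V_{u,v}\le f(u)-\beta_0v .
\end{equation}

The idea of the proof is as follows. The relative difference of $u$ and $v$ is nearly constant along an ancestral line at large times. If $u-v$ kept taking both signs, the screening lemma would force lines carrying opposite signs to cross. Inequality \eqref{swap} allows crossing lines to exchange their pasts at bounded cost, and this produces a line along which the sign changes.

\begin{proof}[Proof of Theorem \ref{order-thm}]
Suppose that neither alternative holds. Since $u$ and $v$ are uniformly Lipschitz in $x$ for $t\ge1$, there are $\e\in(0,1)$, times $t_n,t_m'\to\infty$, and intervals $I_n,I'_m$ of length $\e$ such that
$$
u-v\ge\e\ \text{ on }\{t_n\}\times I_n,\qquad v-u\ge\e\ \text{ on }\{t'_m\}\times I'_m .
$$
We reach a contradiction in three steps.

\smallskip
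\noindent{\bf Step 1.} We bound the variation of the relative difference along ancestral lines. For $t\ge1$ put
$$
W=u+v,\qquad V=\frac{uf(u)+vf(v)}{u+v},\qquad z=\frac{u-v}{u+v}\in[-1,1].
$$
Then $W$ solves \eqref{lin}. We have $V=f(v)+\frac u{u+v}(f(u)-f(v))$ and $|f(u)-f(v)|\le C(u+v)$, so $V$ is uniformly Lipschitz in $x$. In view of Proposition \ref{reg-prop}, Corollary \ref{swap-cor} applies to $V$ and $W$. By \eqref{Vuv},
$$
\Lambda_{s,t}:=\exp\int_s^t(V_{u,v}-V)(\tau,\gamma_\tau)\,d\tau\in(0,1],
$$
and by \eqref{anc},
\begin{equation}\label{mart}
z(t,x)=\E_{t,x}[z(s,\gamma_s)\Lambda_{s,t}].
\end{equation}

Let $\E_n$ be the expectation for the ancestral line of $W$ from a uniformly distributed point of $\{t_n\}\times I_n$. Write $Z_s=z(s,\gamma_s)$ and $e_n(s)=\E_nZ_s^2$. For $1\le s\le t\le t_n$, \eqref{mart} gives
$$
\E_n(Z_s\Lambda_{s,t}-Z_t)^2=\E_nZ_s^2\Lambda_{s,t}^2-e_n(t).
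$$
Also $\E_n(Z_s-Z_s\Lambda_{s,t})^2\le e_n(s)-\E_nZ_s^2\Lambda_{s,t}^2$. Adding these, we see that $e_n$ is nonincreasing and that
\begin{equation}\label{energy}
\E_n|Z_s-Z_t|\le\sqrt{2(e_n(s)-e_n(t))}.
\end{equation}
Define the sub-probability measures $\pi_n^s(dy)=\E_n[\Lambda_{s,t_n};\gamma_s\in dy]$. Define $\E'_m$, $e'_m$ and $\pi_m'^s$ in the same way from $\{t'_m\}\times I'_m$. With $a=\e/(2M)$, \eqref{mart} shows that
\begin{equation}\label{mass}
\int z(s,y)\,\pi^s_n(dy)\ge a,\qquad\int z(s,y)\,\pi'^s_m(dy)\le-a .
\end{equation}
After passing to subsequences, $e_n(s)\to e(s)$ and $e'_m(s)\to e'(s)$ for every integer $s\ge1$. The limits are nonincreasing in $s$, and they tend to some $e(\infty),e'(\infty)\ge0$.

\smallskip
\noindent{\bf Step 2.} Let $z_\pm=\max\{\pm z,0\}$ and
$$
\Gamma^s_{n,m}=\iint_{y<y'}z_+(s,y)z_-(s,y')\,\pi^s_n(dy)\pi'^s_m(dy').
$$
Let $\tilde\Gamma^s_{n,m}$ be the same integral over $\{y>y'\}$. We show that, along integers $s$,
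\begin{equation}\label{cross}
\lim_{s\to\infty}\limsup_{m\to\infty}\limsup_{n\to\infty}\Gamma^s_{n,m}=0,\qquad
\lim_{s\to\infty}\limsup_{n\to\infty}\limsup_{m\to\infty}\tilde\Gamma^s_{n,m}=0 .
\end{equation}
Condition \eqref{tail} is not used in this step. So the second statement follows from the first by exchanging $u$ and $v$.

Fix $\delta>0$, and let $T$ be given by Lemma \ref{screen-lem} for $\e^2$ and $\delta$. Let $t'_m\ge s+1$, let $x'_m$ be the center of $I'_m$, and put
$$
t=t'_m+T,\qquad\bar x=x'_m+bT .
$$
Let $h$ and $\hat h$ solve \eqref{lin} with potential $V_{u,v}$ and with $h(s,\cdot)=u(s,\cdot)$, $\hat h(t,\cdot)=h(t,\cdot)\mathbf 1_{(-\infty,\bar x]}$. By \eqref{Vuv}, $h\le u$ and $V_{u,v}\le f(v)-\beta_0h$. Lemma \ref{screen-lem}(2) then gives $\hat h(t_n,\cdot)\le\delta W(t_n,\cdot)$ for large $n$. As $z_+\le u/W$, \eqref{anc} yields
\begin{equation}\label{left}
\E_n\big[(Z_s)_+\Lambda_{s,t_n};\ \gamma_t\le\bar x\big]\le\delta\qquad\text{for large }n .
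\end{equation}

By \eqref{gp}, and because $W\ge\e$ on $\{t'_m\}\times I'_m$, the measure $P_{t,t'_m}(\bar x,\cdot)$ dominates a fixed multiple of the uniform distribution on $I'_m$. By the Markov property,
$$
\pi'^s_m\le C_TP_{t,s}(\bar x,\cdot),
$$
with $C_T$ independent of $s$ and $m$. We split $\Gamma^s_{n,m}$ according to whether $\gamma_t\le\bar x$. On $\{\gamma_t>\bar x\}$ we bound $\Lambda_{s,t_n}$ by $1$, and $(Z_s)_+$ by $(Z_t)_++|Z_s-Z_t|$. With \eqref{left}, this gives
$$
\Gamma^s_{n,m}\le\delta+\E_n|Z_s-Z_t|+C_T\,\E_n\big[F(\gamma_t);\ \gamma_t>\bar x\big],
$$
where
$$
F(x)=\iint_{y<y'}z_+(t,x)z_-(s,y')\,P_{t,s}(x,dy)P_{t,s}(\bar x,dy').
$$
Note that $z_+(t,x)z_-(s,y')\le|z(t,x)-z(s,y')|$. For $x>\bar x$, \eqref{swap} therefore gives
$$
F(x)\le C_*\int|z(t,x)-z(s,y')|\,P_{t,s}(x,dy')+Ce^{-\eta(t-s)}.
$$
Hence, for large $n$,
$$
\Gamma^s_{n,m}\le\delta+(1+C_TC_*)\,\E_n|Z_s-Z_t|+C_TCe^{-\eta(t-s)}.
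$$
Since $t\to\infty$ as $m\to\infty$, \eqref{energy} implies
$$
\limsup_{m\to\infty}\limsup_{n\to\infty}\Gamma^s_{n,m}\le\delta+(1+C_TC_*)\sqrt{2(e(s)-e(\infty))}.
$$
Letting $s\to\infty$ and then $\delta\to0$ proves \eqref{cross}.

\smallskip
\noindent{\bf Step 3.} We combine the two limits in \eqref{cross}. We first show that, for every large integer $s$, the continuous function
$$
\chi(y)=\max\{z_-(s,y)-a/2,\,0\}
$$
has compact support. For $\theta<1$, $\theta v$ is a sub-solution of \eqref{main}, so $u-\theta v$ is a super-solution of an equation of the form \eqref{lin}. By \eqref{tail} and Lemma \ref{tail-lem}, $z_-(s,y)\to0$ as $y\to\infty$. On the other side, $v-u$ is at most the solution $h$ of \eqref{lin} with potential $V_{u,v}$ and initial value $v_0$. By \eqref{Vuv}, Lemma \ref{screen-lem}(1) applies to $h$ with $u$ in place of $v$. It gives $z_-(s,y)\le a/2$ for $y\le bs$ and large $s$.

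Fix such an $s$. Along subsequences, $\pi^s_n$ and $\pi'^s_m$ converge vaguely on $\R$ to some $\pi$ and $\pi'$, and $z_+(s,\cdot)\pi_n^s$ converges weakly on $[-\infty,\infty]$ to some $\mu$. Then $\chi\pi'^s_m$ converges weakly to $\mu'=\chi\pi'$, and $\mu=z_+(s,\cdot)\pi$ on $\R$. Thus $\mu$ and $\mu'$ are mutually singular, and $\mu\otimes\mu'$ does not charge the diagonal. By \eqref{mass}, their masses are at least $a$ and $a/2$. The sets $\{y<y'\}$ and $\{y>y'\}$ are open, and $\chi\le z_-(s,\cdot)$. Passing to the weak limits one factor at a time, we get
$$
\frac{a^2}2\le\mu\otimes\mu'(y<y')+\mu\otimes\mu'(y>y')\le\limsup_{m\to\infty}\limsup_{n\to\infty}\Gamma^s_{n,m}+\limsup_{n\to\infty}\limsup_{m\to\infty}\tilde\Gamma^s_{n,m}.
$$
For large $s$ this contradicts \eqref{cross}.
\end{proof}

\section{Stability of transition waves}

In this section we prove Theorems \ref{phase-thm}, \ref{type-thm} and \ref{stat-thm}. If $U$ is a transition wave, then $U_0=U(0,\cdot)$ is positive and front-like, and it is regular by Proposition \ref{reg-prop}.

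\begin{proof}[Proof of Theorem \ref{phase-thm}]
We first show that for every $\theta>0$,
\begin{equation}\label{dich}
u\preceq U^\theta\qquad\text{or}\qquad U^\theta\preceq u .
\end{equation}
In case (2) this is Theorem \ref{order-thm}. In case (1), $w=u_0/U_0$ is uniformly continuous and lies between two positive constants. Its mollifications $w_k$ converge to it uniformly, and they have the same limit at $+\infty$. The functions $w_kU_0$ are regular, and the pair $w_kU_0$, $\theta U_0$ satisfies \eqref{tail} in one order or the other. So the corresponding solutions $u_k$ satisfy \eqref{dich}. By \eqref{part}, $u_k\to u$ uniformly on $[0,\infty)\times\R$. Hence $u$ satisfies \eqref{dich}.

By \eqref{part}, $U^\theta\le U^{\theta'}\le(\theta'/\theta)U^\theta$ for $\theta\le\theta'$. The sets $\{\theta:u\preceq U^\theta\}$ and $\{\theta:U^\theta\preceq u\}$ are therefore closed in $(0,\infty)$, and by \eqref{dich} they cover it. The first contains all large $\theta$. If the second is nonempty, the two sets meet by connectedness, and $u\sim U^\theta$ at a common point. In case (1) the second set contains all small $\theta$. Both statements follow.
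\end{proof}

From now on, $\E_{t,x}$ refers to the ancestral line of $U$, regarded as a solution of \eqref{lin} with $V=f(U)$. Put $Q=\int_0^tU(\tau,\gamma_\tau)\,d\tau$. By \eqref{anc},
\begin{equation}\label{HQ}
H_{0,B}(t,x)=U(t,x)\,\E_{t,x}\big[e^{-\beta_0Q};\ \gamma_0\in B\big].
\end{equation}
The next lemma compares nonlinear perturbations with these functions.

\begin{lemma}\label{nl-lem}
Let $u_0/U_0$ and $v_0/U_0$ take values in $[1/K,K]$, and let $B$ be a Borel set.
\begin{itemize}
\item[(1)] If $u_0-v_0\ge cU_0\mathbf 1_B$ for some $c>0$, and $u\sim v$, then $\|H_{0,B}(t,\cdot)\|_\infty\to0$.
\item[(2)] If $\delta>0$ and $|u_0-v_0|\le\delta U_0$ outside $B$, then $|u-v|\le C\delta U+C_\delta H_{0,B}$, with $C$ independent of $\delta$ and $B$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{part}, $u/U$ and $v/U$ stay in $[1/K,K]$. Along the ancestral line put
$$
\Xi=\exp\int_0^t\big(V_{u,v}-f(U)\big),\qquad\Xi'=\exp\int_0^t\big(f(v)-f(U)\big).
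$$
By \eqref{anc},
$$
\frac{u-v}{U}(t,x)=\E_{t,x}\Big[\frac{u_0-v_0}{U_0}(\gamma_0)\,\Xi\Big],\qquad\E_{t,x}\Xi'\le K\frac vU(t,x)\le K^2 .
$$
There is $p\ge1$ such that $|V_{u,v}-f(U)|\le p\beta_0U$. In case (1), Jensen's inequality and \eqref{HQ} give $u-v\ge cU(H_{0,B}/U)^p\ge cM^{1-p}H_{0,B}^p$, as required.

By \eqref{Vuv}, $\Xi\le e^{-\beta_0Q/K}\Xi'$. Considering large and bounded values of $Q$ separately, we find $\Xi\le\delta\Xi'+C_\delta e^{-\beta_0Q}$. Using this on $\{\gamma_0\in B\}$, and $\Xi\le\Xi'$ on the complement, we obtain (2).
\end{proof}

\begin{lemma}\label{int-lem}
Let $I$ be a nonempty bounded open interval and let $R\in\R$. Each of the conditions $\|H_{0,I}(t,\cdot)\|_\infty\to0$ and $\|H_{0,(-\infty,R]}(t,\cdot)\|_\infty\to0$ holds if and only if $U$ is not anchored.
\end{lemma}

\begin{proof}
It suffices to show that the first condition, for one $I$, implies the second for all $R$. Let $H=H_{0,(-\infty,R]}$ and $\delta>0$. By Lemma \ref{screen-lem}(1), there is $t_1\ge1$ such that $H(t_1,\cdot)\le\delta U(t_1,\cdot)$ on a left half-line. By Lemma \ref{tail-lem}, applied to $\delta U-H$, the same inequality holds on a right half-line. In between, $H_{0,I}(t_1,\cdot)$ has a positive lower bound. So $H\le\delta U+CH_{0,I}$ at time $t_1$. This inequality persists, because $U$ is a super-solution of \eqref{killed}. As $\delta$ is arbitrary, the lemma follows.
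\end{proof}

The next lemma is our second use of \eqref{swap}. It shows that, unless $U$ is locked, a perturbation which survives in the relative norm, however far ahead, is also felt at the front.

\begin{lemma}\label{front-lem}
Assume that $U$ is not locked. For every $\delta>0$ there are $c>0$ and points $(t_m,x_m)$, with $t_m\to\infty$, such that the following holds for all $s\ge0$ and $R\in\R$. Either $H=H_{s,(-\infty,R]}$ satisfies $H\le\delta U$ for all large $t$, or
$$
\liminf_{m\to\infty}H(t_m,x_m)\ge c .
$$
\end{lemma}

\begin{proof}
By Proposition \ref{reg-prop}, Corollary \ref{swap-cor} applies with $V=f(U)-\beta_0U$ and $W=U$. For this choice, $P_{t,s}(x,B)=H_{s,B}(t,x)/U(t,x)$. Let $S=H_{0,\R}$. The bound on the atom and \eqref{gp} give
$$
S(t,x)\le CMe^{-\eta n}+C_n\int p_n(x-y)S(t-n,y)\,dy\qquad\text{for }t\ge n\ge2 .
$$
Since $U$ is not locked, we can fix a large $n$ and find $\e>0$ and points $(t'_m,x'_m)$, with $t'_m\to\infty$, such that $\int_{x'_m-1}^{x'_m+1}S(t'_m,y)\,dy\ge\e$. The same bound holds for $U\ge S$. Take $T$ from Lemma \ref{screen-lem}, and put $t_m=t'_m+T$ and $x_m=x'_m+bT$. By \eqref{har}, $S(t_m,x_m)\ge c_1>0$.

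Suppose that the first alternative fails. By Lemma \ref{screen-lem}(2), for each large $m$ there is $x>x_m$ with $H(t_m,x)>\delta U(t_m,x)$. Let $H'=H_{s,(R,\infty)}$. Inequality \eqref{swap}, with $\bar x=x_m$ and $\psi=\mathbf 1_{\{y\le R<y'\}}$, gives
$$
\delta H'(t_m,x_m)\le C_*H(t_m,x_m)+CMe^{-\eta(t_m-s)}.
$$
Since $H+H'=H_{s,\R}\ge S$, the lemma holds with $c=\delta c_1/(\delta+C_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type-thm}]
Statement (1) follows from Lemma \ref{nl-lem}(2) with $B=\R$. If $U$ is not locked, Lemma \ref{nl-lem}(1) with $B=\R$ shows that $U^\theta\not\sim U^{\theta'}$ for $\theta\ne\theta'$. So the phase is unique in cases (2) and (3).

Let $U$ be pulled. By Lemma \ref{int-lem}, $H_{0,(-\infty,R]}\to0$ uniformly for every $R$. Then the first alternative of Lemma \ref{front-lem} holds for every $\delta$; that is, $H_{0,(-\infty,R]}/U\to0$ uniformly. Statement (2) now follows from Lemma \ref{nl-lem}(2), with $v=U^\ell$, $B=(-\infty,R]$ and $R$ large.

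Let $U$ be anchored, and let $u_0\le v_0$ be distinct elements of $\mathcal X$. Then $v_0-u_0\ge cU_0\mathbf 1_I$ for some open interval $I$. Lemmas \ref{nl-lem}(1) and \ref{int-lem} show that $u\not\sim v$. As $u\le v$, we conclude that $\Theta(u_0)<\Theta(v_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat-thm}]
By Lemma \ref{nl-lem}, or directly by \eqref{HQ}, the type of a wave does not depend on the choice of $\beta_0$ in (H). We use $\beta_0=\inf(-f^\omega_u)$, which is invariant under $\sigma$. For each $\omega$ put
$$
k_1=\inf_{t>0}\sup_{x\in\R}\frac{H_{0,(-\infty,0]}(t,x)}{U(t,x)},\qquad k_2=\inf_{x\le0}\Big(1-\frac{H_{-1,\R}(0,x)}{U(0,x)}\Big).
$$
The supremum in $k_1$ is nonincreasing in $t$. So $k_1>0$ when $U$ is anchored, by Lemma \ref{int-lem}. The function $U-H_{-1,\R}$ solves the equation in \eqref{killed} with the source term $\beta_0U^2$, which is bounded below on $[-1,0]\times(-\infty,1]$. Hence $k_2>0$.

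Suppose that $U^\omega$ is anchored with positive probability. Then, for some $\delta>0$, the event
$$
\mathcal E=\{U^\omega\text{ is anchored},\ k_1>\delta,\ k_2>\delta,\ T>\delta\}
$$
has positive probability. By Poincar\'e recurrence, we can fix $\omega\in\mathcal E$ whose orbit returns to $\mathcal E$ infinitely often. For $U=U^\omega$, a subsequence of the returns gives times $s_i\ge1$, with $s_{i+1}\ge s_i+1$, and positions $R_i$ such that the functions $H_i=H_{s_i,(-\infty,R_i]}$ satisfy
$$
\sup_{x\in\R}\frac{H_i(t,x)}{U(t,x)}>\delta,\qquad\delta H_i\le H_{s_i,\R}-H_{s_i-1,\R}\qquad\text{for all }t>s_i .
$$
Since $H_{s,\R}$ is nondecreasing in $s$, summing the second inequality gives
$$
\delta\sum_{i=1}^NH_i\le U\le M\qquad\text{for }t>s_N .
$$
On the other hand, $U$ is not locked. By the first inequality and Lemma \ref{front-lem}, $\liminf_mH_i(t_m,x_m)\ge c$ for every $i$, with the same points and the same $c>0$. Thus $\delta cN\le M$ for all $N$, which is impossible.
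\end{proof}

\section{Examples of the three types}

In this section $\A u=u_{xx}$. Given a smooth function $\Psi(t,x)$, let
$$
U=\frac1{1+e^{\Psi}},\qquad r=-\Psi_t+\Psi_{xx}-(1-2U)\Psi_x^2 .
$$
Then $U$ solves \eqref{main} with $f=r(t,x)(1-u)$. In the examples below, $r$ is bounded with bounded derivatives, $\inf r>0$, and $1\le\Psi_x\le3$. So (H) holds, $u^+\equiv1$, and $U$ is a transition wave. Expectations $\E_{t,x}$ along its ancestral line are governed by the operator
$$
\mathcal Lq=q_t-q_{xx}+2(1-U)\Psi_xq_x .
$$

\begin{example}
Let $\Psi=x-ct$ with $c>1$, so that $r=c-1+2U$. In backward time, $\gamma_\tau-c\tau$ is an autonomous diffusion with drift $c-2+2/(1+e^y)$ at the point $y$. For $c\le2$ it is recurrent. Then $Q\to\infty$ in probability, uniformly for $x-ct$ bounded above, and $U$ is locked by \eqref{HQ}. For $c>2$ the drift is at least $c-2$, so $\E_{t,ct}Q$ is bounded and $U$ is not locked. By Theorem \ref{stat-thm}, with $\Omega$ a single point, it is not anchored. Hence it is pulled.
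\end{example}

\begin{example}
Let $\Psi=x-3t+2\ln(1+e^{x-4t})$, and put $w=e^{x-4t}/(1+e^{x-4t})$. Then
$$
\Psi_x=1+2w,\qquad r=2+6w(1-w)+2U(1+2w)^2 .
$$
We show that $U$ is anchored. Let $t\ge0$ and $G=e^{-(x-3t)/2}$. Since $U\le G$ and $wG\le e^{-t/2}$,
$$
\mathcal LG\ge\Big(\frac14-2w\Big)G\ge\frac U4-2e^{-t/2}.
$$
The function $q=\E_{t,x}Q$ solves $\mathcal Lq=U$ with $q(0,\cdot)=0$. Hence $q\le4G+16(1-e^{-t/2})$, and $\E_{t,3t}Q\le20$.

Next, $F=e^{x-4t}$ satisfies
$$
\mathcal LF=\big(4w-3-2U(1+2w)\big)F\ge F/2-C .
$$
So $e^{-t/2}F+2C(1-e^{-t/2})$ is a super-solution for $\mathcal L$, and $\E_{t,3t}e^{\gamma_0}\le1+2C$.

By Markov's inequality, there is $R$ such that $\Pb_{t,3t}(Q\le80,\ \gamma_0\le R)\ge1/2$ for all $t\ge0$. As $U(t,3t)\ge1/5$, \eqref{HQ} and Lemma \ref{int-lem} show that $U$ is anchored. Thus every nonzero one-signed compactly supported perturbation of $U_0$ in $\mathcal X$ changes the phase of this wave permanently.
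\end{example}

\end{document}
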